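# Sharp criteria for vanishing diffusivity selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mescolini, Pitcho and Sorella proved that vanishing diffusivity selects a unique solution of the advection equation, without anomalous dissipation, for divergence-free fields in $L^2\cap L^1_{\rm loc}((0,T];BV)$. For an arbitrary integrable divergence-free field, we determine all limits obtained when the diffusivity and a perturbation of the field vanish together. This gives necessary and sufficient conditions for selection, and for absence of anomalous dissipation, to hold stably under such perturbations. For unperturbed fields, we determine exactly which configurations of singular times guarantee each property. In particular, we remove the $L^2$ hypothesis from their theorem, allow infinitely many singular times and unbounded data, and obtain strong convergence.

## 1. Introduction

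Let $d\ge2$ and $Q=(0,T)\times\mathbb T^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T^d)$. A *field* is a divergence-free $b\in L^1(Q;\mathbb R^d)$. For $\nu\ge0$, consider

$$\partial_tu+\operatorname{div}(bu)=\nu\Delta u. \tag{$E_{b,\nu}$}$$

A *solution* is a bounded distributional solution, identified with its weakly continuous representative on $[0,T]$. If $b\in L^2(Q)$ and $\nu>0$, every bounded datum has exactly one solution [6, 16], and it satisfies

$$\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\le\|u(0)\|^2\qquad(0\le t\le T). \tag{1}$$

The weak-star limit points of these solutions as $\nu\to0$ are the *vanishing diffusivity solutions*. There is *anomalous dissipation* if $\nu\int_0^T\|\nabla u\|^2\not\to0$.

### 1.1 Previous results

Mescolini, Pitcho and Sorella [16, Theorem 1.4] assume

$$b\in L^2(Q)\cap L^1_{\rm loc}((0,T];BV). \tag{2}$$

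They prove that every bounded datum has a unique vanishing diffusivity solution, that mollifying $b$ gives the same weak-star limit, and that there is no anomalous dissipation. They ask for the minimal assumptions for selection (Question 1.3), and leave open unbounded data and continuous dependence (Remarks 1.5 and 1.6). The other closest results are the following.

- **Sufficient conditions.** Ambrosio [3] proved uniqueness for $b\in L^1_tBV_x$. For fields singular at the initial time, Pitcho proved selection by mollification [18] and by zero noise [19]. Rowan [21] showed that backward uniqueness excludes anomalous dissipation. Uniqueness itself is characterised in [7, 14].
- **Several singular times.** For a closed countable set of singular times, Pitcho [20] proved that there is a unique solution with non-increasing energy. He notes that it need not be the vanishing diffusivity limit.
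- **Counterexamples.** For particular fields, selection fails under smooth approximation [8, 11] or vanishing diffusivity [9, 15]. In [9] there is a single interior singular time.
- **Converses.** Bagnara, Boutros, De Lellis and Mayboroda [5] conjectured that, for planar autonomous fields, failure of a Sard-type property is equivalent to anomalous dissipation. Pappalettera [17] disproved this. His field also shows that the direct converse of Rowan's criterion is false.

### 1.2 Results

A *propagator* for $(b,\nu)$ is a family of positivity-preserving linear operators $S(t)$ on $L^\infty(\mathbb T^d)$ such that $S(t)1=1$ and, for each $f$, the function $Sf:=S(\cdot)f$ solves $(E_{b,\nu})$ with datum $f$. Each $S(t)$ preserves integrals, so it extends to a contraction of every $L^q$. Propagators always exist (Section 2). When solutions are unique, we denote the propagator by $S^{b,\nu}$.

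We write $u_n\to u$ in $C_w$ if $\langle u_n(t)-u(t),\phi\rangle\to0$ uniformly in $t$ for each $\phi\in L^2$. We write $S_n\to S$ if $S_nf\to Sf$ in $C_w$ for each $f\in L^2$.

A field is *regular* if $[0,T]$ splits into finitely many intervals on each of which it is $C^\infty$ up to the endpoints.

**Definition.** An *approximation* of $b$ is a sequence of propagators $S_n$ for $(b_n,\nu_n)$, where $b_n\to b$ in $L^1(Q)$ and $0\le\nu_n\to0$. It is a *regular $L^p$-approximation* if each $b_n$ is regular, $\nu_n>0$, and $b_n\to b$ in $L^p(Q)$.

Approximations include vanishing diffusivity with $b_n=b$, mollification with $\nu_n=0$, and all joint limits.

For $1\le p<\infty$, let $\mathcal F_p$ be the set of fields in $L^p(Q)$. Let $\mathcal F_\infty$ be the set of fields continuous on $\overline Q$. In Theorems 1–3, $p\in[1,\infty]$ and $b\in\mathcal F_p$ are arbitrary.

**Theorem 1 (all limits).** *Every approximation of $b$ has a subsequence converging to a propagator for $(b,0)$. Conversely, every propagator for $(b,0)$ is the limit of a regular $L^p$-approximation.*

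**Theorem 2 (selection).** *The following are equivalent.*

- **(U)** *For every measurable $A\subset\mathbb T^d$, equation $(E_{b,0})$ has exactly one solution with $0\le u\le1$ and $u(0)=1_A$.*
- **(U1)** *All approximations of $b$ converge to the same limit.*
- **(U2)** *For every regular $L^p$-approximation and every smooth $f$, the sequence $S_nf$ converges in distributions.*

**Theorem 3 (selection without dissipation).** *The following are equivalent.*

- **(B)** *Every solution of $(E_{b,0})$ with $u(T)=0$ has $u(0)=0$.*
- **(B1)** *Every $f\in L^\infty$ is the datum of exactly one solution of $(E_{b,0})$ with $\|u(t)\|\le\|f\|$ for all $t$, and this solution has $\|u(t)\|=\|f\|$ for all $t$.*
- **(B2)** *There is a propagator $S$ for $(b,0)$ such that $S_nf\to Sf$ strongly in $C([0,T];L^q)$ for every approximation, every $q\in[1,\infty)$ and every $f\in L^q$.*
- **(B3)** *For every regular $L^p$-approximation and every smooth $f$, we have $\nu_n\int_0^T\|\nabla S_nf\|^2\to0$.*

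*If these hold, then* (U) *holds, each $S(t)$ is an isometry of every $L^q$, and $S(t)\beta(f)=\beta(S(t)f)$ for continuous $\beta$ and bounded $f$.*

*Moreover, let $b_n\to b$ in $L^1$ and $\nu_n\to0$. Let $u_n$ be any uniformly bounded solutions of $(E_{b_n,\nu_n})$ satisfying* (1), *with $u_n(0)\to f$ in $L^2$. Then* (B) *implies $u_n\to Sf$ in $C([0,T];L^2)$ and $\nu_n\int_0^T\|\nabla u_n\|^2\to0$.*

To verify these conditions, we distinguish the two sides of a singular time:

$$\Sigma^-(b)=\{s\in(0,T]:\ b\notin L^1((s-\varepsilon,s);BV)\text{ for all small }\varepsilon>0\},$$
$$\Sigma^+(b)=\{t\in[0,T):\ b\notin L^1((t,t+\varepsilon);BV)\text{ for all small }\varepsilon>0\}.$$

**Theorem 4 (singular times).**

(a) *If $\Sigma^-(b)=\emptyset$, then* (B) *holds.*

(b) *If $t<s$ for all $t\in\Sigma^+(b)$ and $s\in\Sigma^-(b)$, then* (U) *holds.*

(c) *Both statements are sharp without perturbing the field. Fix $E^-\subset(0,T]$ and $E^+\subset[0,T)$, and consider the fields $b\in L^2(Q)$ with $\Sigma^\pm(b)\subset E^\pm$.*

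- *All of them have a unique vanishing diffusivity solution for every bounded datum if and only if $t<s$ for all $t\in E^+$ and $s\in E^-$.*
- *None of them has anomalous dissipation for any bounded datum if and only if $E^-=\emptyset$.*

Hypothesis (2) is the case $E^-=\emptyset$, $E^+=\{0\}$. Theorems 3 and 4(a) therefore contain [16, Theorem 1.4], with weaker hypotheses and stronger conclusions. They also address its Remarks 1.5 and 1.6: the selected solution depends isometrically on $f\in L^q$, and by density it is a distributional solution whenever $b\in L^1_tL^{q'}_x$.

Theorem 4(b) includes fields that do dissipate anomalously. Section 8 verifies (B) for a class containing fields that are not $BV$ at any time. It also shows that the weak Sard property characterises stable absence of anomalous dissipation for planar autonomous fields.

**Scope.** Theorems 2 and 3 characterise stable properties. For $b\in L^2$, condition (U) is equivalent to uniqueness of vanishing diffusivity solutions together with their continuity with respect to the field at $b$ (Remark 10). We do not characterise the individual fields for which selection holds unstably.

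The sufficiency arguments are short, and the one for (B) builds on the duality ideas of [7, 16, 18, 21]. The main new ingredient is Theorem 6, which turns non-uniqueness for an arbitrary field into non-selection.

## 2. Preliminaries

Solutions are characterised by the identity

$$\langle u(t)-u(s),\phi\rangle=\int_s^t\!\int_{\mathbb T^d} u\,(b\cdot\nabla\phi+\nu\Delta\phi)\qquad(\phi\in C^\infty(\mathbb T^d)). \tag{3}$$

In particular, they can be concatenated in time.

**Lemma 5.** *Let $b_n\to b$ in $L^1(Q)$ and $\nu_n\to\nu$. Uniformly bounded solutions of $(E_{b_n,\nu_n})$ have a subsequence converging in $C_w$ to a solution of $(E_{b,\nu})$. Propagators for $(b_n,\nu_n)$ have a subsequence converging to a propagator for $(b,\nu)$.*

*Proof.* The functions $t\mapsto\|b_n(t)\|_{L^1}$ are equi-integrable. By (3), the functions $\langle u_n(\cdot),\phi\rangle$ are equicontinuous for each smooth $\phi$. Arzelà–Ascoli and a diagonal argument give a limit in $C_w$, and (3) passes to the limit.

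For propagators, apply this to a countable set of bounded data dense in $L^2$. The contraction property extends the convergence to all data. Linearity, positivity and the equation pass to the limit. ∎

Mollifying $b$ now shows that propagators exist, and that they can be chosen to satisfy (1).

If $b$ is regular, then (1) is an equality, and $S^{b,0}(t)$ is the unitary operator of composition with the inverse flow. The energy estimate for smooth data and density give

$$S^{b,\nu}f\to S^{b,0}f\quad\text{in }C([0,T];L^2)\text{ as }\nu\to0\qquad(b\text{ regular},\ f\in L^2). \tag{4}$$

For a volume-preserving diffeomorphism $\Psi$, we use the Piola identity

$$(\operatorname{div}J)\circ\Psi=\operatorname{div}\big((D\Psi)^{-1}J\circ\Psi\big). \tag{5}$$

It shows that $\Psi_*w=(D\Psi\,w)\circ\Psi^{-1}$ is divergence-free when $w$ is. If $\Psi_t$ and $X_t$ are the flows of $a$ and $w$, then $\Psi_t\circ X_t$ is the flow of $a+(\Psi_t)_*w$.

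## 3. Realising weak solutions by regular flows

Let $P=\{y\in\mathbb R^m:y_i\ge0,\ \sum y_i=1\}$, and let $|\cdot|_1$ be the $\ell^1$ norm on $\mathbb R^m$. A *colouring* is a measurable map from $\mathbb T^d$ to the vertices of $P$. Every measurable $P$-valued map is a weak limit of colourings: divide small cubes in the proportions given by its averages.

**Theorem 6.** *Let $b\in\mathcal F_p$, and let $u$ be a $P$-valued function whose components solve $(E_{b,0})$. There are regular fields $b_n\to b$ in $L^p(Q)$ and colourings $\sigma_n$ such that $S^{b_n,0}\sigma_n\to u$ in $C_w$. If $u(0)$ is a colouring, one can take $\sigma_n=u(0)$.*

Mollifying the equation produces a small flux error. We reproduce that flux by rearranging colours inside small cubes whose size is proportional to the local size of the error.

Exchanging adjacent cells is an idea used by Shnirelman. For $p=2$ and $d\ge3$, Theorem 6 is closely related to his approximation theorem for generalised flows [22]. Our construction bounds the correction pointwise, and it covers $d=2$, integrable fields and uniform convergence.

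The constants $C_1,C_2,C_3,M$ below depend only on $d$.

**Lemma 7.** *Let $R\subset\mathbb T^d$ be an open cube of side $\ell<1$, let $\sigma,\sigma'$ be colourings, and let $\tau,\eta>0$. There is a regular field $w$ on $[0,\tau]$, compactly supported in $R$, with $|w|\le C_1\ell/\tau$, whose time-$\tau$ flow map $X$ satisfies*

$$\int_R|\sigma\circ X^{-1}-\sigma'|_1\le\Big|\int_R(\sigma-\sigma')\Big|_1+\eta. \tag{6}$$

*Proof.* By approximation in $L^1$, we may assume that $\sigma$ and $\sigma'$ are constant on the cells of a division of $R$ into $k^d$ equal cubes. Choose a permutation of the cells that matches as many colours as possible. Any measure-preserving bijection inducing this permutation satisfies (6) with $\eta=0$.

The routing number $rt(G)$ of a graph is the least number of rounds sufficient to perform every permutation of its vertices, where a round consists of disjoint transpositions along edges. A path with $k$ vertices has routing number at most $k$, and Cartesian products satisfy $rt(G\times H)\le2rt(G)+rt(H)$; see [2]. Our permutation is therefore a product of $(2d-1)k$ rounds of disjoint exchanges of adjacent cells.

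To perform one exchange, rescale the two cells to $D=(-1,1)\times(-\frac12,\frac12)^{d-1}$. For an integer $l\ge1$, put

$$\varrho=\big(x_1^{2l}+(2x_2)^{2l}\big)^{1/(2l)},\qquad \theta=|\{\varrho<1\}|\le2,$$

where the area is taken in the plane. Consider the planar field $\nabla^\perp(\theta\varrho^2/2)$. Its speed is at most $4$ on $\{\varrho<1\}$. The orbit at Hamiltonian level $e$ encloses area $2e$, so its period is $2$. By central symmetry, the time-one map is $-\mathrm{id}$.

Multiply this field by $\chi(\varrho)\zeta(x_3,\dots,x_d)$, where $\chi$ and $\zeta$ are $[0,1]$-valued cutoffs compactly supported in $(0,1)$ and $(-\frac12,\frac12)^{d-2}$. The result is smooth, divergence-free and compactly supported in $D$. For large $l$ and suitable cutoffs, its time-one map equals the half-turn

$$x\mapsto(-x_1,-x_2,x_3,\dots,x_d)$$

outside a subset of $D$ of arbitrarily small measure. The half-turn exchanges the two cells.

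Perform each round in time $\tau/((2d-1)k)$. The speed is at most $4(2d-1)\ell/\tau$. All the maps preserve measure, so the exceptional sets can be made to contribute less than $\eta$ to (6). ∎

The next lemma is a standard Whitney covering.

**Lemma 8.** *Let $r:\mathbb T^d\to(0,\frac1{10})$ be $\frac1{10}$-Lipschitz for the sup-distance. There are finitely many open cubes $R_\alpha$, divided into $M$ families of pairwise disjoint cubes, and functions $\chi_\alpha\in C_c^\infty(R_\alpha;[0,1])$ with $\sum\chi_\alpha=1$, such that*

$$\operatorname{side}(R_\alpha)\le4r,\qquad|\nabla\chi_\alpha|\le C_2/r\qquad\text{on }R_\alpha.$$

*Proof.* Take a maximal disjoint family of open cubes with centres $x_\alpha$ and half-sides $r(x_\alpha)/10$. It is finite because $\min r>0$. By maximality and the Lipschitz bound, the concentric cubes of half-side $r(x_\alpha)/2$ cover $\mathbb T^d$.

Let $R_\alpha$ be the concentric cube of half-side $r(x_\alpha)$. On it, $r/r(x_\alpha)\in[0.9,1.1]$. Intersecting cubes thus have comparable sides, and by volume comparison each meets a bounded number of others. A greedy assignment gives the $M$ families. Finally, take rescaled bumps supported in $R_\alpha$ and equal to $1$ on the covering cubes, and divide by their sum. ∎

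**Proposition 9.** *Let $a$ be a smooth field and $c>0$. Let $v_i$, $J_i$ $(1\le i\le m)$ and $g>0$ be smooth on $\overline Q$, with*

$$\partial_tv_i+a\cdot\nabla v_i+\operatorname{div}J_i=0,\qquad v_i\ge c,\qquad\sum v_i=1,\qquad\sum J_i=0,\qquad|J_i|\le g.$$

*Let $h$ be sufficiently small, with $T/h$ an integer, and put $t_k=kh$. There are regular fields $a_n$ and colourings $\sigma_n$ such that*

$$|a_n-a|\le C_3\,g/c\quad\text{on }Q,\qquad S^{a_n,0}(t_k)\sigma_n\rightharpoonup v(t_k)\quad\text{for every }k.$$

*Proof.* Choose colourings $\sigma_n\rightharpoonup v(0)$. Suppose the fields have been constructed up to time $t_k$, with the required convergence at that time. We extend them to $[t_k,t_{k+1}]$.

*Step 1: remove the background flow.* Let $\Psi_t$ be the flow of $a$ starting at time $t_k$, and put $g_k=g(t_k,\cdot)$. For small $h$, uniformly in $k$ and $t\in[t_k,t_{k+1}]$,

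$$|D\Psi_t|,\ |(D\Psi_t)^{-1}|\le2,\qquad \tfrac12g_k\le g(t,\Psi_t)\le2g_k.$$

By (5),

$$v_i(t_{k+1})\circ\Psi_{t_{k+1}}=v_i(t_k)-h\operatorname{div}W_i,\qquad W_i=\frac1h\int_{t_k}^{t_{k+1}}(D\Psi_t)^{-1}J_i(t,\Psi_t)\,dt.$$

Here $\sum W_i=0$, $|W_i|\le4g_k$ and $|\operatorname{div}W_i|\le\|\operatorname{div}J_i\|_\infty$.

*Step 2: localise the flux.* Put $\Lambda=8MC_2/c$. For small $h$, Lemma 8 applies to $r=\Lambda hg_k$, and

$$|h\operatorname{div}(\chi_\alpha W_i)|\le h\|\operatorname{div}J_i\|_\infty+4C_2/\Lambda\le c/M. \tag{7}$$

For $0\le l\le M$, define

$$v_i^l=v_i(t_k)-h\sum_{\alpha\text{ in the first }l\text{ families}}\operatorname{div}(\chi_\alpha W_i).$$

Each point lies in at most one cube of each family. By (7) and $\sum W_i=0$, every $v^l$ is $P$-valued. We have $v^0=v(t_k)$ and $v^M=v(t_{k+1})\circ\Psi_{t_{k+1}}$. The difference $v^l-v^{l-1}$ vanishes outside the cubes of family $l$ and has zero integral over each of them.

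*Step 3: rearrange.* Suppose that colourings $\xi_n$ converge weakly to $v^{l-1}$, and choose colourings $\xi_n'\rightharpoonup v^l$. Then $\int_{R_\alpha}(\xi_n-\xi_n')\to0$ for each cube of family $l$.

Apply Lemma 7 simultaneously in these cubes, with $\tau=h/M$ and $\eta=1/n$. Inside the cubes, the transported colourings differ from $\xi'_n$ by $o(1)$ in $L^1$. Outside them, they equal $\xi_n$. Hence they converge weakly to $v^l$.

Do this for $l=1,\dots,M$ in succession, starting from the colourings at time $t_k$. We obtain regular fields $w_n$ on $[t_k,t_{k+1}]$ that carry those colourings to a sequence converging weakly to $v^M$. They satisfy

$$|w_n|\le4C_1Mr/h=4C_1M\Lambda g_k.$$

Set $a_n=a+(\Psi_t)_*w_n$. Then $|a_n-a|\le16C_1M\Lambda g$, which is the required bound. The colourings transported by $a_n$ converge weakly at time $t_{k+1}$ to $v^M\circ\Psi_{t_{k+1}}^{-1}=v(t_{k+1})$. ∎

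*Proof of Theorem 6.* For $0<c<1/m$, put $u_i^c=c+(1-mc)u_i$. Let $\omega_\varepsilon$ be a nonnegative space-time mollifier supported in the open ball of radius $\varepsilon$. With $\gamma=1-2\varepsilon/T$, write

$$F_\varepsilon(t,x)=(F*\omega_\varepsilon)(\varepsilon+\gamma t,x).$$

This uses only values of $F$ in $Q$. Define

$$a=\gamma b_\varepsilon,\qquad v_i=(u_i^c)_\varepsilon,\qquad J_i=\gamma\big((bu_i^c)_\varepsilon-b_\varepsilon v_i\big),\qquad g=\Big(\varepsilon^2+\sum|J_i|^2\Big)^{1/2}.$$

These satisfy the hypotheses of Proposition 9. With $y=(\varepsilon+\gamma t,x)$,

$$|J_i(t,x)|\le\iint\omega_\varepsilon(z)\omega_\varepsilon(z')\,|b(y-z)-b(y-z')|\,dz\,dz'.$$

Thus $g\to0$ and $a\to b$ in $L^p(Q)$ as $\varepsilon\to0$. For $p<\infty$ this follows from continuity of translations and dilations, and for $p=\infty$ from uniform continuity. Also $v\to u^c$ in $C([0,T];H^{-1})$.

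Given $n$, choose in order $c$, $\varepsilon$, $h$, and a sufficiently late member of the sequence in Proposition 9. This gives a regular $b_n$ and a colouring $\sigma_n$ with

$$\|b_n-b\|_{L^p}\le1/n,\qquad\|S^{b_n,0}(t)\sigma_n-u(t)\|_{H^{-1}}\le1/n$$

for all $t$ in a grid of mesh at most $1/n$. Every $C_w$ limit point of $S^{b_n,0}\sigma_n$ is therefore $u$, and Lemma 5 gives convergence.

If $u(0)$ is a colouring, then $\sigma_n\rightharpoonup u(0)$ with equal $L^2$ norms. The convergence is strong, so we may replace $\sigma_n$ by $u(0)$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* The first assertion is Lemma 5. For the second, let $S$ be a propagator for $(b,0)$, and let $D_i$ be the dyadic cubes of generation $n$. Apply Theorem 6 to $u_i=S1_{D_i}$ and then use (4). We obtain a regular $b_n$ with $\|b_n-b\|_{L^p}<1/n$, and $\nu_n\in(0,1/n)$, such that

$$\sum_i\sup_t\|S^{b_n,\nu_n}(t)1_{D_i}-S(t)1_{D_i}\|_{H^{-1}}<1/n.$$

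Hence $S^{b_n,\nu_n}f\to Sf$ in $C_w$ for every dyadic step function $f$, and by contraction for every $f\in L^2$. ∎

*Proof of Theorem 2.* Under (U), any two propagators for $(b,0)$ agree on indicators, so they coincide. Lemma 5 then gives (U1), which implies (U2).

Assume (U2). By contraction, it holds for all $f\in L^2$. A solution as in (U) exists, since propagators exist. Let $u,u'$ be two such solutions. Apply Theorem 6 to $(u,1-u)$ and $(u',1-u')$, and use (4). This gives regular $L^p$-approximations with $S_n1_A\to u$ and $S_n'1_A\to u'$. Interlacing them gives another regular $L^p$-approximation, so $u=u'$. ∎

**Remark 10.** For $b\in L^2(Q)$, condition (U) is equivalent to the following statement: every bounded datum has a unique vanishing diffusivity solution, and whenever $b_n\to b$ in $L^2$, any vanishing diffusivity solutions for $b_n$ with that datum converge weakly-star to it.

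Indeed, by Lemma 5 each vanishing diffusivity solution for $b_n$ comes from a propagator for $(b_n,0)$, so (U1) implies the statement. Conversely, Theorem 6 and (4) show that every solution in (U) is a limit of vanishing diffusivity solutions for regular fields $b_n\to b$.

## 5. Two lemmas on diffusion

**Lemma 11.** *Let $w$ be a bounded field, let $\nu>0$, and let $G(t,x)$ be a measurable matrix with $|G-I|\le\kappa\le\frac12$ in operator norm. Suppose $\tilde u\in C_tL^2_x\cap L^2_tH^1_x$ satisfies*

$$\partial_t\tilde u+w\cdot\nabla\tilde u=\nu\operatorname{div}(G\nabla\tilde u),\qquad\tilde u(0)=f.$$

*Then $\|\tilde u(t)-S^{w,\nu}(t)f\|\le\kappa\|f\|$ for all $t$.*

*Proof.* The energy estimate gives $\nu\int\|\nabla\tilde u\|^2\le\|f\|^2$. The difference $z=\tilde u-S^{w,\nu}f$ satisfies

$$\tfrac12\tfrac{d}{dt}\|z\|^2\le-\nu\|\nabla z\|^2+\nu\kappa\|\nabla\tilde u\|\|\nabla z\|\le\tfrac14\nu\kappa^2\|\nabla\tilde u\|^2.$$

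Integrate in time. ∎

Let $\Pi_K^j$ be the projection onto the Fourier modes with $|k_j|\le K$.

**Lemma 12.** *For all $\varepsilon,\tau,\eta>0$ there is an integer $K=K(\varepsilon,\tau,\eta)$ with the following property. Let $i\ne j$ and $w_N=\varepsilon\sin(2\pi Nx_i)e_j$ for $N\in\mathbb N$. For every $f\in L^2$ and every $K'$, both*

$$\limsup_{N\to\infty}\|S^{w_N,N^{-2}}(\tau)f\|^2\qquad\text{and}\qquad\limsup_{N\to\infty}\|\Pi^i_{K'}S^{w_N,0}(\tau)f\|^2$$

*are at most $\|\Pi_K^jf\|^2+\eta\|f\|^2$.*

*Proof.* Put $V(y)=\sin2\pi y$ and $c_\lambda=\int_{\mathbb T}e^{-\mathrm i\lambda\tau V}dy$. Let $F_\lambda(t,y)$ solve

$$\partial_tF_\lambda+\mathrm i\lambda VF_\lambda=\partial_y^2F_\lambda,\qquad F_\lambda(0)=1.$$

Both $|c_\lambda|$ and $\|F_\lambda(\tau)\|_{L^2(\mathbb T)}$ are at most $1$. We claim that both tend to $0$ as $|\lambda|\to\infty$. For $c_\lambda$ this is the Riemann–Lebesgue lemma, since the law of $V$ has a density. For $F_\lambda$ it is a case of relaxation enhancement [10], and we give a direct proof.

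The energy identity bounds $F_\lambda$ in $L^2(0,\tau;H^1(\mathbb T))$ uniformly in $\lambda$. Hence

$$\Gamma_\lambda(y,y')=\int_0^\tau F_\lambda(t,y)\overline{F_\lambda(t,y')}\,dt$$

is bounded in $C^{1/2}(\mathbb T^2)$. The equation gives

$$\mathrm i\lambda\big(V(y)-V(y')\big)\Gamma_\lambda=\Delta\Gamma_\lambda+1-F_\lambda(\tau,y)\overline{F_\lambda(\tau,y')},$$

and the right side is bounded in distributions. Any uniform limit of $\Gamma_\lambda$ as $|\lambda|\to\infty$ therefore vanishes where $V(y)\ne V(y')$, and by continuity everywhere. Since $\|F_\lambda(t)\|_{L^2}$ is non-increasing,

$$\tau\|F_\lambda(\tau)\|_{L^2}^2\le\int_{\mathbb T}\Gamma_\lambda(y,y)\,dy\to0.$$

This proves the claim.

Put $\lambda_k=2\pi\varepsilon k_j$. Choose $K$ so that $|c_{\lambda_k}|^2$ and $\|F_{\lambda_k}(\tau)\|_{L^2}^2$ are at most $\eta$ when $|k_j|>K$. By density, it suffices to treat a trigonometric polynomial $f$.

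The function

$$\sum_k\hat f(k)e^{2\pi\mathrm ik\cdot x}F_{\lambda_k}(t,Nx_i)$$

has datum $f$ and solves $(E_{w_N,N^{-2}})$ up to a uniform error $O(1/N)$. The energy estimate and periodic averaging give

$$\|S^{w_N,N^{-2}}(\tau)f\|^2\to\sum_k|\hat f(k)|^2\|F_{\lambda_k}(\tau)\|_{L^2}^2.$$

This proves the first bound. For the second, write

$$S^{w_N,0}(\tau)f=\sum_k\hat f(k)e^{2\pi\mathrm ik\cdot x}e^{-\mathrm i\lambda_k\tau V(Nx_i)}.$$

Expand the last factor in a Fourier series. For large $N$, the projection $\Pi^i_{K'}$ removes the contributions of all its nonconstant modes. What remains has squared norm at most $\sum|\hat f(k)|^2|c_{\lambda_k}|^2$. ∎

## 6. Proof of Theorem 3

**(B) implies (B1).** Take smooth fields $b_n\to b$ in $L^1$ and put $U_n=S^{b_n,0}$. Along a subsequence, $U_n$ converges to a propagator $S$.

Let $u$ be any solution with datum $f$, and fix $t$. The functions $s\mapsto U_n(s)U_n(t)^*u(t)$ are uniformly bounded solutions of $(E_{b_n,0})$. By Lemma 5, a subsequence converges to a solution $v$ of $(E_{b,0})$ with

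$$v(t)=u(t),\qquad v(0)=S(t)^*u(t).$$

Restrict $u-v$ to $[0,t]$ and extend it by zero. Condition (B) gives $S(t)^*u(t)=f$, so $\langle u(t),S(t)f\rangle=\|f\|^2$.

Taking $u=Sf$ shows that $\|S(t)f\|=\|f\|$. For a general solution $u$, it follows that

$$\|u(t)-S(t)f\|^2=\|u(t)\|^2-\|f\|^2.$$

This proves (B1).

**(B1) implies (B2) and the additional assertions.** Let $S$ be any propagator for $(b,0)$. For bounded $f$, the solution in (B1) is $u=Sf$. It is weakly continuous with constant norm, hence strongly continuous.

Let $u_n$ be uniformly bounded solutions of $(E_{b_n,\nu_n})$ with $u_n(0)\to f$ in $L^2$ and $\|u_n(t)\|\le\|u_n(0)\|$. By Lemma 5 and (B1), $u_n\to u$ in $C_w$. Moreover,

$$\|u_n(t)-u(t)\|^2\le\|u_n(0)\|^2-\|f\|^2+2\langle u(t)-u_n(t),u(t)\rangle.$$

The right side tends to zero uniformly in $t$, because $u([0,T])$ is compact in $L^2$. If $u_n$ satisfies (1), then

$$2\nu_n\int_0^T\|\nabla u_n\|^2\le\|u_n(0)\|^2-\|u_n(T)\|^2\to0.$$

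Taking $u_n=S_nf$ gives (B2) for bounded $f$, since the sequence is uniformly bounded. Density and contraction give it for $f\in L^q$. For regular $b_n$ and $\nu_n=0$, the operators $S_n(t)$ are isometries commuting with $\beta$, and both properties pass to the strong limit. The isometry of $L^\infty$ follows by letting $q\to\infty$. Finally, (B2) implies (U2), and hence (U).

**(B2) implies (B3).** As just observed, (B2) forces $S(T)$ to be an isometry. Now use the energy equality.

**(B3) implies (B).** Suppose that a solution has $u(T)=0\ne u(0)$. Normalise it so that $|u|\le\frac12$.

*Step 1: loss of compactness.* Apply Theorem 6 to $(\frac12+u,\frac12-u)$. We obtain regular $b_n\to b$ in $L^p$ and uniformly bounded $g_n$ such that, with $U_n=S^{b_n,0}(T)$,

$$g_n\rightharpoonup u(0),\qquad U_ng_n\rightharpoonup0.$$

Choose a smooth $f$ with $\|f\|=1$ and $\langle f,u(0)\rangle\ne0$. Along a subsequence, $f_n=U_nf\rightharpoonup f_\infty$. Since

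$$\langle f_n,U_ng_n\rangle=\langle f,g_n\rangle\to\langle f,u(0)\rangle\ne0,$$

this convergence is not strong. Thus $\delta=1-\|f_\infty\|^2>0$. Define $\kappa>0$ by $1-3\kappa=(1-\delta/(4d))^{1/2}$.

*Step 2: free a short time interval.* Fix $\varepsilon>0$. If $p<\infty$, let $a=0$. If $p=\infty$, let $a$ be a smooth autonomous field with $\|a-b(T)\|_\infty<\varepsilon$. Let $\Psi_t$ be its flow, and put $G=(D\Psi_t)^{-1}(D\Psi_t)^{-\mathsf T}$.

For a field $b'$, define

$$D_\tau b'(t)=\begin{cases}\gamma\, b'(\gamma t),&t\le T-\tau,\\ a,&t>T-\tau,\end{cases}\qquad\gamma=\frac{T}{T-\tau}.$$

Fix $\tau$ so small that $\|D_\tau b-b\|_{L^p}<2\varepsilon$, and that $|G-I|\le\kappa$ and $|D\Psi_t|\le2$ on $[0,\tau]$. Let $K=K(\varepsilon,\tau,\delta/(4d))$.

For large $n$, we have $\|D_\tau b_n-b\|_{L^p}<2\varepsilon$. By weak convergence, the modes with $\max_j|k_j|>K$ also carry at least $\delta/2$ of the squared norm of $f_n$. Fix such an $n$, and choose $j$ with

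$$\|\Pi^j_Kf_n\|^2\le1-\delta/(2d).$$

*Step 3: dissipate.* Let $w_N$ be the shear of Lemma 12 in direction $e_j$. Let $\tilde b_N$ equal $D_\tau b_n$ up to time $T-\tau$, and equal $a+(\Psi_t)_*w_N$ at time $T-\tau+t$. It is regular, and

$$\|\tilde b_N-b\|_{L^p}\le2\varepsilon(1+T^{1/p}).$$

Put $u_N=S^{\tilde b_N,N^{-2}}f$. By (4), $u_N(T-\tau)\to f_n$ in $L^2$ as $N\to\infty$. By (5), the function $u_N(T-\tau+t)\circ\Psi_t$ solves the equation of Lemma 11 with drift $w_N$ and matrix $G$. Lemmas 11 and 12 give

$$\limsup_{N\to\infty}\|u_N(T)\|\le\kappa+\big(1-\delta/(4d)\big)^{1/2}=1-2\kappa.$$

Choose $N>1/\varepsilon$ with $\|u_N(T)\|\le1-\kappa$. The energy equality gives

$$2N^{-2}\int_0^T\|\nabla u_N\|^2\ge\kappa.$$

Neither $f$ nor $\kappa$ depends on $\varepsilon$. Letting $\varepsilon\to0$ contradicts (B3). ∎

## 7. Proof of Theorem 4

By Ambrosio's theorem ([3]; see [16, Theorem 2.1]), every solution of $(E_{b,0})$ has constant $L^2$ norm on each closed interval on which $b\in L^1_tBV_x$. The norm is also lower semicontinuous in time. For $r\le r'$, we deduce

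$$\Sigma^-(b)\cap(r,r']=\emptyset\ \Longrightarrow\ \|u(r)\|\le\|u(r')\|, \tag{8}$$
$$\Sigma^+(b)\cap[r,r')=\emptyset\ \Longrightarrow\ \|u(r')\|\le\|u(r)\|. \tag{9}$$

To prove (8), consider the closed set $\{t\in[r,r']:\|u(t)\|\le\|u(r')\|\}$. If its minimum exceeded $r$, the norm would be constant on an interval ending at that minimum, a contradiction. The proof of (9) is symmetric.

**Part (a)** is (8) with $r=0$ and $r'=T$.

**Part (b).** By (a) and Theorem 3, we may assume $\Sigma^-(b)\ne\emptyset$. Put $\tau=\inf\Sigma^-(b)$, so that $\Sigma^+(b)\subset[0,\tau]$.

Every solution as in (U) satisfies

$$\|u(r)\|^2\le\int u(r)=|A|,$$

with equality exactly when $u(r)$ is an indicator. Let $u,u'$ be two such solutions. If $\Sigma^-(b)\cap(0,r]=\emptyset$, then (8) shows that their average is an indicator at time $r$. Hence $u(r)=u'(r)$, and this function is an indicator. By weak continuity, $z=u-u'$ vanishes on $[0,\tau]$.

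If $\tau\in\Sigma^-(b)$, then $\tau\notin\Sigma^+(b)$, and (9) gives $z=0$ on $[\tau,T]$.

Otherwise $u(\tau)=u'(\tau)$ is an indicator. Both norms are then maximal at $\tau$, so both solutions are strongly continuous there. For $\tau<r<r'$, (9) gives $\|z(r')\|\le\|z(r)\|$. Letting $r\downarrow\tau$ proves $z=0$.

**Part (c).** Sufficiency follows from (a), (b) and Theorems 2 and 3.

For necessity, let $0<s\le t<T$. We construct a bounded field with $\Sigma^-=\{s\}$ and $\Sigma^+=\{t\}$ that has two vanishing diffusivity solutions. The case $s=t$ is known from [9]. We use alternating shears, as in [13], and time reflection, as in [9, 15].

Fix $0<L<\min(s,T-t)$ and put $s_k=s-2^{1-k}L$ for $k\ge1$. Let $j_k=1$ for odd $k$ and $j_k=2$ for even $k$. With integers $N_k$ chosen below, define

$$b=\sin(2\pi N_kx_{j_{k+1}})\,e_{j_k}\quad\text{on }[s_k,s_{k+1}),\qquad b(t+r)=-b(s-r)\quad(0<r\le L),$$

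and set $b=0$ at all other times.

Let $b^k$ be the regular field that keeps only the first $k$ shears and their reflections, with $b^0=0$. Then $S^{b^k,0}(r)$ is the identity for $r\ge t+L$. Put

$$\eta_k=2^{-k-3},\qquad\theta_k=2\sum_{1\le l<k}\eta_l<\tfrac14,\qquad K_k=K(1,s_{k+1}-s_k,\eta_k).$$

Take $f=\sqrt2\sin(2\pi(K_1+1)x_1)$ and write $g_k=S^{b^{k-1},0}(s_k)f$. Starting from $N_0=\nu_0=1$, we choose $N_k$ and $\nu_k$ inductively while maintaining

$$\|\Pi^{j_k}_{K_k}g_k\|^2\le\theta_k. \tag{10}$$

This holds for $k=1$. Suppose it holds for $k$. By (4), $S^{b^{k-1},N^{-2}}(s_k)f\to g_k$ as $N\to\infty$. The two bounds of Lemma 12 therefore let us choose

$$N_k\ge\max(N_{k-1},\,2^k,\,k/\nu_{k-1})$$

so that (10) holds for $k+1$ and

$$\|S^{b^k,N_k^{-2}}(s_{k+1})f\|\le\tfrac12. \tag{11}$$

Using (4) again, choose $\nu_k\in(0,1/k)$ with

$$\|S^{b^k,\nu_k}(r)f-f\|\le1/k\qquad(t+L\le r\le T). \tag{12}$$

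This defines $b$. Since $N_k\ge2^k$, we have $\Sigma^-(b)=\{s\}$ and $\Sigma^+(b)=\{t\}$.

The fields $b$ and $b^k$ agree up to time $s_{k+1}$. By (11) and energy decay,

$$\|S^{b,N_k^{-2}}(r)f\|\le\tfrac12\qquad(r\ge s). \tag{13}$$

On the other hand, $\sin(2\pi Nx_i)\partial_j\phi=\operatorname{div}(H\nabla\phi)$, where the only nonzero entries of $H$ are

$$H_{ji}=-H_{ij}=\frac{\cos(2\pi Nx_i)}{2\pi N}.$$

Hence $(b-b^k)\cdot\nabla\phi=\operatorname{div}(H_k\nabla\phi)$ with $|H_k|\le1/(2\pi N_{k+1})\le\nu_k/(2k)$. Apply Lemma 11 with $w=b^k$ and $G=I-H_k/\nu_k$. Together with (12), it gives

$$\|S^{b,\nu_k}(r)f-f\|\le2/k\qquad(t+L\le r\le T).$$

Thus one vanishing diffusivity solution equals $f$ on $[t+L,T]$, and so has norm $1$ there. By (13), another has norm at most $\frac12$ there.

Finally, given any $s\in(0,T]$, take $L<s$ and repeat the construction without the reflected part and without the conditions involving $\nu_k$. The resulting field has $\Sigma^-=\{s\}$ and $\Sigma^+=\emptyset$. By (13) and the energy equality for bounded fields, it has anomalous dissipation. ∎

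The last field satisfies (U) but not (B), so the two criteria are distinct.

## 8. Two further applications

### Singular fronts

The hypersurface $\{t=0\}$ in (2) can be replaced by moving fronts, provided the singular behaviour is on their downstream side. In this subsection, gradients, divergences and $BV$ refer to space-time.

**Proposition 13.** *Let $b$ be a bounded field on $(0,T')\times\mathbb T^d$ with $T'>T$, and put $Z=(1,b)$. Suppose every point has an open neighbourhood $O$ such that either $b\in BV(O)$, or there is $\phi\in C^1(O)$ with $\nabla\phi\ne0$ and*

$$Z\cdot\nabla\phi\ge0\ \text{ a.e.},\qquad b\in BV(O\cap\{\phi<0\}),\qquad b\in BV_{\rm loc}(O\cap\{\phi>0\}).$$

*Then* (B) *holds on $[0,T]$.*

*Proof.* Let $u$ be a solution with $u(T)=0$, extended by zero to $(0,T')$. Wherever $b$ is locally $BV$, Ambrosio's renormalisation theorem [3] gives $\operatorname{div}(u^2Z)=0$.

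Consider a neighbourhood of the second kind. If $\psi$ is bounded and $\psi Z$ is divergence-free off $\{\phi=0\}$, let $\operatorname{Tr}^\pm\psi$ denote the normal traces of $\psi Z$ from $\{\pm\phi>0\}$, both in the direction of $\nabla\phi$. Then $\operatorname{div}(\psi Z)$ is surface measure on $\{\phi=0\}$ multiplied by $\operatorname{Tr}^+\psi-\operatorname{Tr}^-\psi$; see [4]. For test functions $\zeta$,

$$\int_{\{\phi=0\}}\zeta\operatorname{Tr}^+\psi=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<\phi<\varepsilon\}}\zeta\psi\,Z\cdot\nabla\phi.$$

Thus $\operatorname{Tr}^+$ preserves positivity. Since $Z$ and $uZ$ are divergence-free, we can write

$$\operatorname{Tr}^\pm1=\mu\ge0,\qquad\operatorname{Tr}^\pm u=\bar u\mu,$$

with $\bar u$ bounded. Positivity applied to $(u-c)^2$, for all rational $c$, gives $\operatorname{Tr}^+u^2\ge\bar u^2\mu$.

On the other side, we use the chain rule for traces of Ambrosio, Crippa and Maniglia [4]. It applies to a bounded $BV$ vector field $Y$ and a bounded $u$ such that $\operatorname{div}(uY)$ is a measure. It states that if $Y$ and $uY$ have one-sided normal traces $\mu$ and $\bar u\mu$ on a $C^1$ hypersurface, then $\beta(u)Y$ has trace $\beta(\bar u)\mu$ for $\beta\in C^1$. Applying it locally to $Y=Z1_{\{\phi<0\}}$ gives $\operatorname{Tr}^-u^2=\bar u^2\mu$.

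Hence $\operatorname{div}(u^2Z)\ge0$ everywhere, so $\frac d{dt}\|u\|^2\ge0$ in distributions. Since $u$ vanishes after time $T$, it vanishes identically. ∎

For example, let $a(t,x_1,x_2)$, $0<t\le1$, be Depauw's field [12]. Define an autonomous field on $\mathbb T^3$ by

$$b(x)=\big(a(x_3,x_1,x_2),\,1\big),\qquad 0<x_3\le1.$$

It is not $BV$ in space at any time. Proposition 13 applies with $\phi=x_3$ near $\{x_3=0\}$, so all conclusions of Theorem 3 hold.

### Planar autonomous fields

Alberti, Bianchini and Crippa [1] proved that a bounded, compactly supported, autonomous divergence-free planar field has unique bounded solutions if and only if its stream function has the *weak Sard property*. This property is unchanged when $b$ is replaced by $-b$.

**Corollary 14.** *Let $b\in\mathcal F_p$ be a bounded autonomous field on $\mathbb T^2$, compactly supported in the open unit square. Its stream function fails the weak Sard property if and only if some regular $L^p$-approximation of $b$ dissipates anomalously for some smooth datum.*

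*Proof.* Solutions are stationary outside the support of $b$, so [1] applies on the torus. The weak Sard property is therefore equivalent to backward uniqueness, which implies (B).

Conversely, suppose a nonzero solution vanishes at the final time of its interval. Extend it by zero to later times, and choose $r$ with $u(r)\ne0=u(r+T)$. Translating time shows that (B) fails. Theorem 3 completes the proof. ∎

In particular, Pappalettera's field [17], rescaled to the torus, has no anomalous dissipation itself. It is nevertheless a uniform limit of regular fields along which anomalous dissipation occurs. The perturbation of the field in (B3) therefore cannot be omitted.
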